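\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\epf}{\hfill$\square$\medskip}
\newcommand{\K}{{\cal K}}

\begin{document}

\title{Feynman Measures in Noncommutative Quantum Mechanics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real-time path integral for noncommuting coordinates is extended beyond quadratic Hamiltonians. On the noncommutative plane we add to a general time-dependent quadratic Hamiltonian any real function of any polynomial in the coordinates with positive definite leading form. No condition is put on the sign, growth or smoothness of this function. We prove that, for short times, Feynman's amplitudes define a countably additive complex measure of finite total variation, and that the propagator is a Lebesgue integral with respect to it. For paths of commuting coordinates this is excluded by Cameron's theorem. For central potentials, also in higher dimensions, we calculate the total variation exactly and find the time at which the measure ceases to exist. For a particle of mass $m$ in the plane this time is $\pi m\theta/2$, and no other polynomial allows a longer one. Two examples are treated: a particle in a constant field with a central potential, and anharmonic oscillators, whose path sum converges at all times.
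\end{abstract}

\maketitle

\section{Introduction}

Noncommuting coordinates entered physics with Snyder's attempt to soften the divergences of field theory \cite{snyder}, and they returned half a century later in string theory (see the review \cite{dn}). Their nonrelativistic testing ground is noncommutative quantum mechanics (NCQM). Its simplest version is defined by
\begin{equation}\label{alg}
[\hat x_k,\hat p_j]=i\hbar\,\delta_{kj},\qquad [\hat x_k,\hat x_j]=i\hbar\,\theta_{kj},\qquad [\hat p_k,\hat p_j]=0,\qquad k,j=1,\dots,D,
\end{equation}
with a constant antisymmetric matrix $\Theta=(\theta_{kj})$.

Dragovich and Raki\'c \cite{dr} carried Feynman's path integral \cite{feynman} over to this algebra for quadratic systems. In the commuting variables $\hat q=\hat x+\frac12\Theta\hat p$ they found an effective quadratic Lagrangian, and from its classical action $\bar S_\theta$ they obtained the kernel
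\begin{equation}\label{vv}
\K_\theta(q'',t'';q',t')=(2\pi i\hbar)^{-D/2}\sqrt{\det\Big(-\frac{\partial^2\bar S_\theta}{\partial q''_k\,\partial q'_j}\Big)}\;e^{i\bar S_\theta/\hbar}.
\end{equation}
They later included noncommuting momenta \cite{dr2}. The method stops at quadratic potentials, since a potential of higher degree in $\hat x$ is a differential operator of higher order in $q$.

For general potentials, path integrals in NCQM were written as formal limits in \cite{acat,gk,bg,gs}. Among rigorous results, Nicola and Trapasso \cite{nt} proved convergence of time-sliced kernels for a quadratic Hamiltonian with a bounded perturbation in the Sj\"ostrand class. Nelson's use of Trotter's formula \cite{nelson} gives strong convergence once essential self-adjointness is known. These constructions are limits, not integrals over a space of paths. In ordinary quantum mechanics (OQM) this is unavoidable: Cameron \cite{cameron} showed that Feynman's amplitudes for the coordinates have infinite total variation on every time interval.

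We show that noncommutativity removes this obstruction for a finite time. Two noncommuting coordinates cannot be followed along a path, but a polynomial $P(\hat x)$ with positive definite leading form can be, and its spectrum is discrete. The particle then jumps between quantized level curves of $P$. For the Hamiltonian $H_2(t)+f(t,P(\hat x))$, with $H_2$ quadratic and $f$ arbitrary, we prove the following.
\begin{itemize}
\item On the plane, for every such $P$, Feynman's amplitudes define a finite complex measure for short times. The propagator is the integral of $\exp(-\frac i\hbar\int f\,dt)$ with respect to it (Theorem \ref{t1}, which also covers several planes).
\item For central potentials the total variation is given by a determinant formula similar to (\ref{vv}). The measure exists exactly until this determinant first vanishes (Theorem \ref{t2}).
\item For $H_2=\hat p^2/2m$ on the plane, the critical time is at most $\pi m\theta/2$ for every $P$, and circles attain this bound (Theorem \ref{t3}).
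\end{itemize}
For $f=0$ the propagator is the one found in \cite{dr}, and no nonsingularity of the effective Lagrangian is needed.

Complex measures on jump paths are not new. Maslov and Chebotarev \cite{mc} used them in momentum space for potentials that are Fourier transforms of finite measures, and Kolokoltsov \cite{kol} developed the method further. Thomas \cite{thomas} constructed the Feynman measure on finite sets. The closest result is that of G\"uneysu and Keller \cite{gkel} on infinite graphs, and we follow their scheme of exhaustion by finite sets. They assume that the Hamiltonian is bounded below and the weighted adjacency matrix is bounded above, and their measure is then finite at all times. In NCQM the second assumption fails already for the free particle. The Jacobi matrix form of the radial noncommutative Laplacian, used in our examples, is also known \cite{cfw,kt}.

In Sec. II we construct the evolution operator and give a criterion for the existence of the measure. Section III contains the three theorems and the examples, and Sec. IV discusses their scope. The estimate needed for noncentral potentials is proved in the Appendix.

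\section{Quantum Dynamics on Noncommutative Spaces}

\subsection{Hamiltonians}

Let $\Theta$ have rank $2d\ge2$. After a rotation, the only nonzero commutators of coordinates are $[\hat x_{2j-1},\hat x_{2j}]=i\hbar\theta_j$, with $\theta_j>0$ and $j=1,\dots,d$. The operators $\hat y=\hat x+\Theta\hat p$ commute with $\hat x$ and satisfy $[\hat y_k,\hat y_j]=-i\hbar\theta_{kj}$. Hence
\begin{equation}
a_j=\frac{\hat x_{2j-1}+i\hat x_{2j}}{\sqrt{2\hbar\theta_j}},\qquad
b_j=\frac{\hat y_{2j-1}-i\hat y_{2j}}{\sqrt{2\hbar\theta_j}}
\end{equation}
are independent annihilation operators. Each pair $(\hat x_k,\hat p_k)$ with $k>2d$ gives one more operator $b$, once a unit of length is fixed. Thus $L_2(\mathbb R^D)={\cal H}_a\otimes{\cal H}_b$, with $d$ modes in the first factor and $D-d$ in the second. We write $N_a,N_b$ for the number operators. For $D=2$,
\begin{equation}\label{kin}
\hat x^2=\hbar\theta(2N_a+1),\qquad
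\frac{\hat p^2}{2m}=\hbar\nu\,(N_a+N_b+1-ab-a^\dagger b^\dagger),\qquad \nu=\frac1{m\theta}.
\end{equation}

Call a Hermitian polynomial $Q$ of degree $2k\ge2$ in some set of modes \emph{definite} if its part of degree $2k$, read in commuting variables, is positive away from the origin. We use the following standard facts (\cite{shubin}, Ch. IV). Such a $Q$ is essentially self-adjoint on the Schwartz space ${\cal S}$ of these modes. It has an orthonormal basis of eigenvectors in ${\cal S}$, with eigenvalues tending to $+\infty$. We always add a constant so that $Q\ge1$. Then, for every polynomial $X$ of degree at most $2kr$ in the same modes,
\begin{equation}\label{ell}
\|X\psi\|\le C\,\|Q^r\psi\|,\qquad \psi\in{\cal S}.
\end{equation}

Fix a definite polynomial $P(\hat x_1,\dots,\hat x_{2d})$ of degree $2k$, and an orthonormal basis $\varphi_\alpha$ of its eigenvectors in ${\cal H}_a$. Let $|\beta\rangle$ be the Fock basis of ${\cal H}_b$. Put $e_n=\varphi_\alpha\otimes|\beta\rangle$, and let $\Lambda$ be the set of labels $n=(\alpha,\beta)$. We study
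\begin{equation}\label{ham}
H(t)=H_2(t)+V(t),\qquad V(t)\,e_n=v(t,n)\,e_n .
\end{equation}
Here $H_2(t)$ is any Hermitian polynomial of degree at most two in $\hat x,\hat p$, with continuous coefficients. The function $v$ is real and continuous in $t$, and otherwise arbitrary. In particular $V=f(t,P(\hat x))$ is allowed, for example $V=P$ or $V=-P$.

The basis is called \emph{planar} if the $\varphi_\alpha$ are the products of eigenvectors of definite polynomials $P_j(\hat x_{2j-1},\hat x_{2j})$ of degrees $2k_j$. This fits the above setting with $P=\sum_jP_j^{k/k_j}$, where $k$ is a common multiple of the $k_j$, and it allows $V=f(t,P_1,\dots,P_d)$. For $D=2,3$ every basis is planar. The choice $P_j=\hat x_{2j-1}^2+\hat x_{2j}^2$ gives the \emph{Fock basis}. It diagonalizes every central potential $f(t,\hat x_1^2+\dots+\hat x_{2d}^2)$, whatever the singularity of $f$ at the origin.

\subsection{The evolution operator}

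The operator $W=P+(N_b+1)^k$ is definite in all $D$ modes, and $We_n=w_ne_n$. Let $\Pi_R$ be the projection associated with the finite set $\Lambda_R=\{n:w_n\le R\}$. Let $U_R(t,s)$ be the evolution generated by $\Pi_RH(t)\Pi_R$ on the range of $\Pi_R$. A superscript $0$ refers to $V=0$. We work on a compact time interval, and constants never depend on $v$ or $R$.

\begin{proposition}\label{p1}
As $R\to\infty$, $U_R(t,s)\Pi_R$ converges strongly to a unitary evolution operator $U(t,s)$. The function $\psi(t)=U(t,s)\psi$ is the only continuous solution of
\begin{equation}\label{sch}
i\hbar\,\frac{d}{dt}\langle e_n,\psi(t)\rangle=\langle H(t)e_n,\psi(t)\rangle\quad(n\in\Lambda),\qquad \psi(s)=\psi .
\end{equation}
If $H$ is independent of time, it is essentially self-adjoint on the span of the $e_n$. For partitions $t'=t_0<\dots<t_N=t''$ with mesh tending to zero, the time-ordered products $\tilde U=\prod_le^{-i(t_l-t_{l-1})V(t_l)/\hbar}\,U^0(t_l,t_{l-1})$ converge strongly to $U(t'',t')$.
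\end{proposition}

\pf We use the commutator method \cite{fl}. Let $\psi=\Pi_R\psi$ and $u(t)=U_R(t,s)\psi$. Since $W$ commutes with $V$ and $\Pi_R$,
\[
\frac{d}{dt}\|W^ru\|^2=\frac2\hbar\,{\rm Im}\,\langle W^ru,[W^r,H_2]u\rangle .
\]
The commutator has degree at most $2kr$, so (\ref{ell}) gives
\begin{equation}\label{stab}
\|W^rU_R(t,s)\psi\|\le e^{C_r|t-s|}\|W^r\psi\| .
\end{equation}
Moreover $Hu-i\hbar\dot u=(1-\Pi_R)H_2u$, and
\begin{equation}\label{res}
\|(1-\Pi_R)H_2u\|\le R^{-1}\|WH_2u\|\le CR^{-1}\|W^2\psi\| .
\end{equation}
Duhamel's formula now yields, for $R'>R$,
\begin{equation}\label{err}
\|U_{R'}(t,s)\psi-U_R(t,s)\psi\|\le C|t-s|\,R^{-1}\|W^2\psi\| .
\end{equation}
So the strong limit $U$ exists, is isometric, and obeys (\ref{err}) in place of $U_{R'}$. The composition law and the integrated form of (\ref{sch}) pass to the limit. In particular $U$ is unitary.

Let $\psi(\tau)$ be any continuous solution, and put $u(\tau)=U_R(\tau,t)e_n$. By (\ref{res}), $\frac{d}{d\tau}\langle u,\psi\rangle=O(R^{-1})$ uniformly in $\tau$. Hence $\langle e_n,\psi(t)\rangle=\langle U(s,t)e_n,\psi(s)\rangle$, which proves uniqueness. If $H^*\psi=\pm i\psi$, then $e^{\pm t/\hbar}\psi$ solves (\ref{sch}). Unitarity forces $\psi=0$, which proves essential self-adjointness.

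Finally, let $\tilde U_R$ be the product formed with $U_R^0$. Its partial products obey (\ref{stab}), because the potential factors commute with $W$. Replace its factors one at a time by those of $\tilde U$ and use (\ref{err}). This gives $\|(\tilde U-\tilde U_R)\psi\|\le CR^{-1}\|W^2\psi\|$ for every partition. For fixed $R$, we have $\tilde U_R\to U_R$ by the product formula for matrices.
\epf

We write $\K(n'',t'';n',t')=\langle e_{n''},U(t'',t')e_{n'}\rangle$. By uniqueness, $\K^0$ is the matrix of the operator with kernel (\ref{vv}), wherever that formula applies.

\subsection{Connection between amplitudes and measures}

Feynman's rule assigns to the paths which pass through $n_l$ at the times $t_l$ the amplitude
\begin{equation}\label{cyl}
\prod_{l=1}^N\K^0(n_l,t_l;n_{l-1},t_{l-1}),\qquad n_0=n',\quad n_N=n'' .
\end{equation}
Consider all maps $\gamma:[t',t'']\to\Lambda$ with end points $n',n''$, and the $\sigma$-algebra generated by the cylinder sets. A \emph{Feynman measure} is a countably additive complex measure on it, of finite total variation, which takes the values (\ref{cyl}) for all partitions. There is at most one.

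Put $h_{\tilde nn}(t)=\langle e_{\tilde n},H_2(t)e_n\rangle/\hbar$. Let $M(t)$ be the matrix with entries $|h_{\tilde nn}|$ off the diagonal and zero on it. Let $\Gamma$ be the set of right-continuous step paths from $n'$ to $n''$. On paths with values $n_0,\dots,n_j$ and jump times $s_1<\dots<s_j$, define
\begin{equation}\label{mu}
d\mu=\exp\Big(-i\int_{t'}^{t''}h_{\gamma(s)\gamma(s)}(s)\,ds\Big)\prod_{l=1}^j\big[-i\,h_{n_ln_{l-1}}(s_l)\big]\,ds_l .
\end{equation}
Its total variation $\|\mu\|=\|\mu(n'',t'';n',t')\|$ may be infinite. On the set $\Gamma_R$ of paths staying in $\Lambda_R$ it is finite. Indeed, $|\mu|(\Gamma_R)=y_{n''}(t'')$, where
\begin{equation}\label{maj}
\dot y=M_R(t)\,y,\qquad y_n(t')=\delta_{nn'},
\end{equation}
and $M_R$ is the restriction of $M$ to $\Lambda_R$. The Dyson series of $U_R$ in the off-diagonal part of its generator is an integral over $\Gamma_R$. So Proposition \ref{p1} gives, at all times,
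\begin{equation}\label{imp}
\K(n'',t'';n',t')=\lim_{R\to\infty}\int_{\Gamma_R}\exp\Big(-\frac i\hbar\int_{t'}^{t''}v(s,\gamma(s))\,ds\Big)\,d\mu(\gamma).
\end{equation}

\begin{proposition}\label{p2}
A Feynman measure exists if and only if $\|\mu\|<\infty$. It is then given by $\mu$, and for every potential $v$
\begin{equation}\label{main}
\K(n'',t'';n',t')=\int_{\Gamma}\exp\Big(-\frac i\hbar\int_{t'}^{t''}v(s,\gamma(s))\,ds\Big)\,d\mu(\gamma).
\end{equation}
\end{proposition}

\pf Let $\|\mu\|<\infty$. Dominated convergence turns (\ref{imp}) into (\ref{main}). The weight (\ref{mu}) factorizes at intermediate times, so (\ref{main}) with $v=0$ shows that $\mu$ takes the values (\ref{cyl}).

Conversely, let a Feynman measure exist. Take $N$ equal steps $\epsilon$. The total variation of the measure is at least the sum of the moduli of (\ref{cyl}) over $n_1,\dots,n_{N-1}\in\Lambda_R$. By (\ref{sch}) and the reality of $h_{nn}$,
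\[
|\K^0(\tilde n,s+\epsilon;n,s)|=\delta_{\tilde nn}+\epsilon M_{\tilde nn}(s)+o(\epsilon),
\]
uniformly in $s$ and in $n,\tilde n\in\Lambda_R$. The sum is thus an Euler approximation to (\ref{maj}), and it tends to $|\mu|(\Gamma_R)$. Now let $R\to\infty$.
\epf

\section{Noncommutative Path Integrals}

It remains to decide when $\|\mu\|$ is finite. For a planar basis, write the eigenvalues of $P_j$ as $A_{j,\alpha_j}^{\,k_j}$, and define the height of a label by $|n|=\sum_jA_{j,\alpha_j}+\sum_j\beta_j\ge1$.

\begin{theorem}\label{t1}
Let the basis be planar. For each compact time interval there are $\kappa,\tau>0$, depending only on $H_2$ and the $P_j$, such that within this interval
\[
\|\mu(n'',t'';n',t')\|\le e^{\kappa(|n'|+|n''|)}\qquad\text{for}\quad 0<t''-t'\le\tau .
\]
For these times the Feynman measure exists for all end points, and (\ref{main}) holds for every $v$.
\end{theorem}

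\pf Put $\Delta=\big||\tilde n|-|n|\big|$. For some $\kappa>0$, every creation or annihilation operator $X$ satisfies
\[
\sum_{\tilde n}|X_{\tilde nn}|\,e^{2\kappa\Delta}\le C|n|^{1/2}.
\]
This is immediate for the $b$-modes, and for the $a$-modes it is Lemma \ref{l1} of the Appendix. Apply it twice to a product of two such operators, using $|\tilde n|\le|n|(1+\Delta)$ for the intermediate label. We get
\begin{equation}\label{schur}
\sum_{\tilde n}M_{\tilde nn}(t)\,e^{\kappa\Delta}\le C_*|n| .
\end{equation}
Let $\tau=2\kappa/C_*$ and $\sigma(t)=\kappa-C_*(t-t')$, so that $|\sigma|\le\kappa$ for $0\le t-t'\le\tau$. The solution of (\ref{maj}) is nonnegative, and (\ref{schur}) gives
\[
\frac d{dt}\sum_ny_n\,e^{\sigma|n|}\le(\dot\sigma+C_*)\sum_n|n|\,y_n\,e^{\sigma|n|}=0 .
\]
Hence $y_{n''}(t'')\,e^{-\kappa|n''|}\le e^{\kappa|n'|}$ for every $R$. Let $R\to\infty$ and apply Proposition \ref{p2}.
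\epf

In the Fock basis the variation can be calculated. Write $c=(a,b)$ for all $D$ modes, and
\[
\frac{H_2}\hbar=\sum_{j,k}\omega_{jk}c_j^\dagger c_k+\Big(\frac12\sum_{j,k}g_{jk}c_j^\dagger c_k^\dagger+\sum_jf_jc_j^\dagger+{\rm h.c.}\Big)+\text{scalar},
\]
with $\omega$ Hermitian and $g$ symmetric. Put $G_{jk}=|g_{jk}|$, $F_j=|f_j|$ and $S_{jk}=(1-\delta_{jk})|\omega_{jk}|$. Define $D\times D$ matrices $X(t),Y(t)$ by
\begin{equation}\label{lin}
\dot X=SX+GY,\qquad \dot Y=-GX-SY,\qquad X(t')=0,\quad Y(t')=I .
\end{equation}
Let $t_*$ be the first zero of $\det Y$ after $t'$, with $t_*=\infty$ if there is none. For $t<t_*$ put $Z=XY^{-1}$. It solves the first equation of the system
\begin{equation}\label{ric}
\begin{aligned}
\dot Z&=G+SZ+ZS+ZGZ, & \dot L&=(S+ZG)L, & \dot{\tilde Z}&=L^{T}GL,\\
\dot u&=(S+ZG)u+F+ZF, & \dot{\tilde u}&=L^{T}(Gu+F), & \dot\chi&=\tfrac12{\rm tr}\,GZ+\tfrac12u\cdot Gu+F\cdot u .
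\end{aligned}
\end{equation}
The other equations define $L,\tilde Z,u,\tilde u,\chi$. At $t'$ we take $L=I$ and all other quantities zero.

\begin{theorem}\label{t2}
Take the Fock basis. For $t''<t_*$ the Feynman measure exists for all end points, and, as power series in $z$ and $\zeta$,
\begin{equation}\label{gen}
\sum_{n'',n'}\|\mu(n'',t'';n',t')\|\,\frac{z^{n''}\zeta^{n'}}{\sqrt{n''!\,n'!}}
=\exp\Big(\chi+\tfrac12z\cdot Zz+z\cdot L\zeta+\tfrac12\zeta\cdot\tilde Z\zeta+u\cdot z+\tilde u\cdot\zeta\Big),
\end{equation}
with the right side taken at $t''$. In particular,
\begin{equation}\label{det}
\|\mu(0,t'';0,t')\|=\frac1{\sqrt{\det Y(t'')}}\,\exp\int_{t'}^{t''}\big(\tfrac12u\cdot Gu+F\cdot u\big)\,dt .
\end{equation}
For $t''\ge t_*$ no Feynman measure exists if $n''=n'$, or more generally if $\mu(n'',t;n',t')\ne0$ for some $t<t_*$.
\end{theorem}

\pf Distinct off-diagonal monomials of $H_2$ shift $n$ by distinct vectors, and all monomials have nonnegative matrix elements. In the Bargmann representation $c^\dagger=z$, $c=\partial_z$, we therefore have
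\[
M=z\cdot S\partial_z+\tfrac12z\cdot Gz+\tfrac12\partial_z\cdot G\partial_z+F\cdot(z+\partial_z).
\]
Let $\Phi_j$ be the contribution of paths with $j$ jumps to the left side of (\ref{gen}). Then $\Phi_0=e^{z\cdot\zeta}$ and $\Phi_{j+1}(t)=\int_{t'}^tM(s)\Phi_j(s)\,ds$.

Multiply $S,G,F$ by a formal parameter $\xi$. The system (\ref{ric}) has a unique solution in power series of $\xi$, and all its coefficients are nonnegative. Substitution shows that the Gaussian in (\ref{gen}) then satisfies $\dot\Phi=\xi M\Phi$ with initial value $e^{z\cdot\zeta}$. So it equals $\sum_j\xi^j\Phi_j$ as a formal series.

Now put $\xi=1$. On $[t',t_*)$ the true solution of (\ref{ric}) is nonnegative, because Picard iteration preserves nonnegative entries. It is therefore nondecreasing. By induction in the integral form of (\ref{ric}), it dominates all partial sums of the series. By monotone convergence their limits solve the same integral equations, so they equal the true solution. Series of nonnegative terms may be rearranged, and (\ref{gen}) follows.

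Since $\dot Y=-(GZ+S)Y$ and ${\rm tr}\,S=0$, we have $\det Y=\exp(-\int{\rm tr}\,GZ\,dt)$. This gives (\ref{det}), and it shows that $e^\chi\to\infty$ as $t$ increases to a finite $t_*$. Each coefficient of (\ref{gen}) is $e^\chi$ times a polynomial, with nonnegative coefficients, in the nondecreasing entries of $Z,L,\tilde Z,u,\tilde u$. If it is nonzero at some $t<t_*$, it diverges at $t_*$. This applies to $n''=n'$, since the constant path has weight of modulus one.

Finally, $\|\mu\|$ is nondecreasing in $t''$, because a path may be prolonged by staying at $n''$. So it is infinite for all $t''\ge t_*$, and Proposition \ref{p2} completes the proof.
\epf

\begin{theorem}\label{t3}
Let $D=2$, $H_2=\hat p^2/2m$, $t'=0$, $t''=T$ and $T_c=\pi m\theta/2$.

(i) In the Fock basis the Feynman measure exists for $T<T_c$, and $\|\mu(0,T;0,0)\|=\sec\nu T$. For $T\ge T_c$ it exists for no pair of end points with the same angular momentum.

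(ii) For every definite $P$ and every $n$, we have $\|\mu(n,T;n,0)\|\ge\sec\nu T$ if $T<T_c$, and $\|\mu(n,T;n,0)\|=\infty$ if $T\ge T_c$.
\end{theorem}

\pf By (\ref{kin}), $S=0$, $F=0$ and $G=\nu\sigma_1$, where $\sigma_1$ is the first Pauli matrix. Thus $Y=\cos(\nu t)I$, $Z=\tan(\nu t)\sigma_1$ and $t_*=T_c$. The jumps are generated by ${\cal G}=ab+a^\dagger b^\dagger$. They connect any two states with the same value of $N_a-N_b$, which is the angular momentum up to sign and units. So (i) follows from Theorem \ref{t2}.

For (ii), let $n=(\alpha,\beta)$. The operator ${\cal G}$ changes $\beta$, and the other terms of (\ref{kin}) do not. Hence $M_{\tilde nn}\ge\nu|{\cal G}_{\tilde nn}|$ for all labels, and
\[
\|\mu(n,T;n,0)\|=\sum_j\frac{T^j}{j!}(M^j)_{nn}\ge\sum_j\frac{(\nu T)^j}{j!}\,|\langle e_n,{\cal G}^je_n\rangle| .
\]
Expand $\varphi_\alpha$ in Fock states $|r\rangle$. Since ${\cal G}$ conserves $N_a-N_b$,
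\[
\langle e_n,{\cal G}^je_n\rangle=\sum_r|\langle r|\varphi_\alpha\rangle|^2\,\langle r,\beta|{\cal G}^j|r,\beta\rangle\ge\langle0,0|{\cal G}^j|0,0\rangle .
\]
The inequality holds because the Fock matrix elements of ${\cal G}$ are nonnegative and increase with the occupation numbers. The resulting lower bound is the vacuum variation of part (i).
\epf

The bound $T_c$ tends to zero with $\theta$, in agreement with Cameron's theorem. We turn to two examples with $D=2$, which extend those of \cite{dr}.

\subsection{A particle in a constant field and a central potential}

Let
\[
H=\frac{\hat p^2}{2m}+\eta\cdot\hat x+f(t,\hat x^2).
\]
Now $G=\nu\sigma_1$, $S=0$ and $F=(F_0,0)$, with $F_0=|\eta|\sqrt{\theta/2\hbar}$. The field does not change $t_*=T_c$. Solving (\ref{ric}) gives $u=(F_0/\nu)(\tan\nu t,\ \sec\nu t-1)$, and (\ref{det}) becomes
\begin{equation}
\|\mu(0,T;0,0)\|=\sec(\nu T)\,\exp\Big[\frac{m^2\theta^3|\eta|^2}{2\hbar}\,(\sec\nu T-1)\Big].
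\end{equation}
For $T<T_c$, formula (\ref{main}) thus holds for Coulomb, inverse power and hard-core potentials of any finite strength, all with the same measure.

For $\eta=0$ the right side of (\ref{gen}) is
\[
\sec(\nu T)\exp\big[\tan(\nu T)(z_1z_2+\zeta_1\zeta_2)+\sec(\nu T)\,z\cdot\zeta\big].
\]
As a check, a vacuum loop is then a walk on the nonnegative integers in which a step between $\alpha-1$ and $\alpha$ has weight $\alpha$. The weighted counts of such loops are known to be the secant numbers \cite{flaj}.

A magnetic field replaces $\hat p$ by $(\hat p_1-\frac B2\hat x_2,\ \hat p_2+\frac B2\hat x_1)$. This multiplies the hopping term in (\ref{kin}) by $1-B\theta/2$, so the critical time becomes $T_c/|1-B\theta/2|$.

\subsection{Harmonic and anharmonic oscillators}

Let $H=\hat p^2/2m+f(\hat x^2)$, and fix $\ell=N_b-N_a$. A path is then a walk of the radius $\sqrt{\hbar\theta(2\alpha+1)}$, with steps $\pm1$ in $\alpha$. Put
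\[
E_\alpha=\nu(2\alpha+\ell+1)+\hbar^{-1}f\big(\hbar\theta(2\alpha+1)\big).
\]
Integrating (\ref{main}) over the jump times gives, for $T<T_c$,
\begin{equation}\label{walk}
\K=\sum_{j\ge0}(i\nu)^j\sum_{\alpha_0,\dots,\alpha_j}I\,\prod_{l=1}^j\sqrt{\bar\alpha_l(\bar\alpha_l+\ell)},\qquad
I=\int\limits_{0<s_1<\dots<s_j<T}e^{-i\sum_{l=0}^jE_{\alpha_l}(s_{l+1}-s_l)}\,d^js .
\end{equation}
Here $\bar\alpha_l=\max(\alpha_{l-1},\alpha_l)$, $s_0=0$ and $s_{j+1}=T$. The inner sum runs over walks from $\alpha'$ to $\alpha''$. Each $I$ is elementary, being a divided difference of $e^{-iET}$ up to a factor $i^j$.

For $f=m\omega^2\hat x^2/2$, uniqueness shows that (\ref{walk}) is the oscillator propagator of \cite{dr}. For steeper potentials the series outlives the measure.

\begin{proposition}\label{p3}
Suppose that $E_{\alpha+1}-E_\alpha$ tends to $+\infty$ or to $-\infty$. Then (\ref{walk}) converges absolutely, as a sum over walks, and equals $\K$ for every $T>0$. This covers every real polynomial $f$ of degree at least two in $\hat x^2$.
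\end{proposition}

\pf There are at most $2^j$ walks with $j$ steps. If $L$ is the highest level of a walk, the product in (\ref{walk}) is at most $(L+|\ell|)^j$. Put $\delta=(8e\nu T)^{-1}$ and let $j$ be large. Since $|I|\le T^j/j!$, the walks with $L\le\delta j$ contribute at most $(4e\nu T\delta)^j=2^{-j}$.

Let $L>\delta j$. Laplace inversion gives
\[
|I|\le\frac{e^j}{2\pi}\int_{\mathbb R}\prod_{l=0}^j\big|j/T+i(E_{\alpha_l}-E)\big|^{-1}dE .
\]
The product of the two factors with $l=0,j$ has integral at most $\pi T/j$. Every other factor is at most $T/j$.

The walk visits all levels in $[L/2,L]$. Their energies are separated by at least some $g_j$, where $g_j\to\infty$. For any $E$, at most $L/4+1$ of them lie within $g_jL/8$ of $E$. So at least $\delta j/4-3$ of the other factors are at most $q_jT/j$, where $q_j=8/(\delta Tg_j)\to0$. Hence
\[
|I|\le(eT/j)^j\,q_j^{\,\delta j/4-3}.
\]
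Since $L+|\ell|\le2j$, these walks contribute at most $(4e\nu T)^jq_j^{\,\delta j/4-3}$, which is summable. The integral in (\ref{imp}) is the sum over the walks staying in $\Lambda_R$, so its limit is (\ref{walk}).
\epf

In particular, the result holds for $V=-(\hat x^2)^2$. In OQM the corresponding Hamiltonian is not even essentially self-adjoint \cite{rs}.

\section{Concluding Remarks}

We have extended the path integral of NCQM from quadratic Hamiltonians to the class (\ref{ham}). For planar bases and short times it is the Lebesgue integral (\ref{main}), with a measure that does not depend on $v$. Its end points are eigenvalues of commuting observables, among them the potential itself, so the uncertainty relations for $\hat x$ cause no difficulty. Proposition \ref{p1} and Theorems \ref{t1} and \ref{t2} use only the splitting into $a$-modes and $b$-modes. They therefore remain valid for noncommuting momenta, provided that the full matrix of commutators is invertible.

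The results have three limits. First, the nonquadratic potential may not depend on the commuting coordinates that are present when $\Theta$ is singular. Second, for a general definite $P$ on the plane we have shown that the critical time is positive and, for $H_2=\hat p^2/2m$, at most $\pi m\theta/2$, but we have not found its value. Third, for a polynomial that couples several planes and has no planar eigenbasis, we have the evolution operator, the convergence of time slicing and the improper integral (\ref{imp}). Whether a finite measure exists in that case remains open.

\appendix

\section{Matrix elements of the coordinates for a definite polynomial}

Here $P\ge1$ is a definite polynomial of degree $2k$ in one mode $a$. We write $N=a^\dagger a$ and $P\varphi_\alpha=A_\alpha^k\varphi_\alpha$, with $A_0\le A_1\le\dots$. In this Appendix $\beta$ is a second index of the same basis, and $\Delta=|A_\beta-A_\alpha|$.

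\begin{lemma}\label{l1}
There are $\kappa,C>0$ such that, for $X=a,a^\dagger$ and all $\alpha$,
\[
\sum_\beta|X_{\beta\alpha}|\,e^{2\kappa\Delta}\le C A_\alpha^{1/2}.
\]
\end{lemma}

Exponential decay of such matrix elements for the ordinary anharmonic oscillator was proved by Bachas \cite{bachas}. Step 4 below also follows from the Weyl law of Helffer and Robert \cite{hr}, but we give a direct proof. Write $A=A_\alpha$ and $\varphi=\varphi_\alpha$.

\medskip\noindent\emph{Step 1: localization of eigenvectors.} The Fock matrix of $P$ has band width $2k$ and entries $O((N+1)^k)$. So for $g=\epsilon\min(N,N_0)$ and $0<\epsilon\le1$,
\[
\|(e^gPe^{-g}-P)\psi\|\le C\epsilon\|(N+1)^k\psi\|,
\]
uniformly in $N_0$. Take $\psi=e^g\varphi$, for which $e^gPe^{-g}\psi=A^k\psi$. For a small fixed $\epsilon$, the estimate (\ref{ell}) gives $\|(N+1)^k\psi\|\le CA^k\|\psi\|$.

Hence, for a large constant $c$, the part of $\psi$ with $N>cA$ has norm at most $\|\psi\|/2$. It follows that $\|\psi\|\le2e^{\epsilon cA}$. Letting $N_0\to\infty$ gives $\|e^{\epsilon N}\varphi\|\le2e^{\epsilon cA}$.

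Split $\varphi$ at $N=2cA$, and use $(N+s)^{s/2}e^{-\epsilon N/2}\le(s/\epsilon)^{s/2}$ on the upper part. For every normally ordered monomial $Q$ of degree $s$ we obtain, with a constant $C_0\ge1$,
\begin{equation}\label{mon}
\|Q\varphi\|\le\|(N+s)^{s/2}\varphi\|\le[C_0(A+s)]^{s/2}.
\end{equation}

\medskip\noindent\emph{Step 2: iterated commutators.} For $Q=\sum q_{rs}a^{\dagger r}a^s$ and $\rho\ge1$, put $|Q|_\rho=\sum|q_{rs}|\rho^{r+s}$. By Wick's theorem, the normal symbol of $[P,Q]$ is
\[
\sum_{r=1}^{2k}\frac1{r!}\big(\partial_a^rP\,\partial_{a^\dagger}^rQ-\partial_a^rQ\,\partial_{a^\dagger}^rP\big).
\]
If $\deg Q\le J\le\rho^2$, each derivative multiplies $|Q|_\rho$ by at most $J/\rho$. Also $|\partial^rP|_\rho\le C\rho^{2k-r}$. Therefore
\[
|[P,Q]|_\rho\le CJ\rho^{2k-2}|Q|_\rho .
\]
For $j\ge1$, the $j$-fold commutator $X_j=[P,\dots[P,X]\dots]$ and all earlier ones have degree at most $J=2kj$. Take $\rho^2=C_0(A+J)$. Then (\ref{mon}) gives
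\begin{equation}\label{com}
\|X_j\varphi\|\le|X_j|_\rho\le C(A+j)^{1/2}\big[C_1\,j\,(A+j)^{k-1}\big]^j .
\end{equation}

\medskip\noindent\emph{Step 3: exponential decay.} We have $\|X_j\varphi\|^2=\sum_\beta(A_\beta^k-A^k)^{2j}|X_{\beta\alpha}|^2$. If $\Delta\ge r\ge j$, then
\[
|A_\beta^k-A^k|\ge\Delta\max(A,A_\beta)^{k-1}\ge2^{1-k}\,r\,(A+j)^{k-1}.
\]
So (\ref{com}) implies, with a constant $C_2\ge1$,
\[
\sum_{\beta:\,\Delta\ge r}|X_{\beta\alpha}|^2\le C(A+r)\,(C_2\,j/r)^{2j}.
\]
Choose $j=\lfloor r/(eC_2)\rfloor$, using (\ref{mon}) directly if $j=0$. The right side is then at most $C(A+r)e^{-2j}$. Summing over integers $r$, we get for some $\kappa>0$
\begin{equation}\label{dec}
\sum_\beta|X_{\beta\alpha}|^2e^{6\kappa\Delta}\le CA_\alpha .
\end{equation}

\medskip\noindent\emph{Step 4: each unit interval contains a bounded number of the $A_\alpha$.} Put $w_{\alpha\beta}=|a_{\alpha\beta}|^2-|a_{\beta\alpha}|^2$. This is antisymmetric, and $\sum_\beta w_{\alpha\beta}=1$ because $[a,a^\dagger]=1$. Further,
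\[
\sum_\beta(A_\beta^k-A^k)\,w_{\alpha\beta}=\big\langle\varphi,(a[P,a^\dagger]-a^\dagger[P,a])\varphi\big\rangle=2kA^k+O(A^{k-1/2}).
\]
Indeed, by Euler's identity the operator in the middle is $2kP$ plus terms of lower degree, to which (\ref{mon}) applies. Expanding $A_\beta^k$ about $A$ and using (\ref{dec}), we find
\begin{equation}\label{vir}
\sum_\beta(A_\beta-A)\,w_{\alpha\beta}=2A+O(A^{1/2}).
\end{equation}

For $E\ge1$ and $L\ge1/\kappa$, let $\phi(A)=(1+e^{(A-E)/L})^{-1}$. Then $\phi'<0$, $|\phi'|\le\phi/L$ and $|\phi''|\le|\phi'|/L$. Hence
\[
\phi(A)-\phi(A_\beta)=|\phi'(A)|\,\big[A_\beta-A+O(\Delta^2e^{\Delta/L}/L)\big].
\]
The min-max principle and (\ref{ell}) give $A_\alpha\ge c'(\alpha+1)$ with $c'>0$. So the following sums converge absolutely, and (\ref{dec}) and (\ref{vir}) yield
\[
\sum_\alpha\phi(A_\alpha)=\frac12\sum_{\alpha,\beta}\big[\phi(A_\alpha)-\phi(A_\beta)\big]w_{\alpha\beta}
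\ge\sum_\alpha|\phi'(A_\alpha)|\,\big[A_\alpha-CA_\alpha^{1/2}-CA_\alpha/L\big].
\]
Fix $L$ large, independently of $E$. The last bracket is then at least $A_\alpha/2-C$, so that
\[
\sum_\alpha A_\alpha|\phi'(A_\alpha)|\le C\sum_\alpha\phi(A_\alpha)\le CE .
\]
Each $A_\alpha\in[E,E+1]$ contributes at least a fixed positive multiple of $E$ to the left side. Their number is therefore bounded independently of $E$.

\medskip
By Step 4, $\sum_\beta e^{-2\kappa\Delta}\le C$ uniformly in $\alpha$. The Cauchy--Schwarz inequality and (\ref{dec}) now prove Lemma \ref{l1}. \epf

\end{document}
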